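# Strictly polynomially rich Mal'cev algebras: a characterization in every arity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichinger, Kapl and Rossi characterized the finite Mal'cev algebras all of whose homomorphic images are strictly $k$-polynomially rich, assuming congruence regularity when $k=1$. We characterize strict $k$-polynomial richness of a single algebra, for every $k$. We assume nothing about homomorphic images or regularity, and we weaken finiteness to the descending chain condition on congruences. We also characterize strict $1$-affine completeness. Examples show that the unary case needs a condition that neither higher commutators nor invariant relations of bounded arity can detect.

## 1. Introduction

A *Mal'cev algebra* is an algebra $\mathbf A$ with a polynomial $d$ satisfying $d(a,b,b)=d(b,b,a)=a$. A quotient $\beta/\alpha$ of congruences $\alpha\le\beta$ is *abelian* if $[\beta,\beta]\le\alpha$, and *prime* if $\alpha\prec\beta$. For an abelian prime quotient put
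$$\rho(\alpha,\beta)=\{(a_1,a_2,a_3,a_4): a_1\,\beta\,a_2\,\beta\,a_3,\ \ d(a_1,a_2,a_3)\,\alpha\,a_4\}.$$

All partial functions in this paper have finite domains. A partial function is *type-preserving* if it preserves all congruences and all these relations. It is *interpolable* if it is the restriction of a polynomial. The algebra is *strictly $k$-polynomially rich*, or *$k$-rich* for short, if every $k$-ary type-preserving partial function is interpolable. It is *strictly $k$-affine complete* if every $k$-ary congruence-preserving partial function is interpolable.

Irreducibility always means complete irreducibility. We write $\alpha^-$ for the lower cover of a join irreducible $\alpha$, and $\mu^+$ for the upper cover of a meet irreducible $\mu$. The centralizer $(\alpha:\beta)$ is the largest $\gamma$ with $[\gamma,\beta]\le\alpha$. We use three known conditions.

- **(SC1)** [IS]: $(\mu:\mu^+)\le\mu^+$ for every meet irreducible $\mu$.
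- **(AB2)** [AI]: for every abelian prime $\beta/\alpha$, each $\beta$-class contains at most two $\alpha$-classes.
- **Neutrality:** $[\theta,\theta]=\theta$ for every congruence $\theta$.

### Previous results

Neutral Mal'cev algebras are strictly $k$-affine complete for all $k$, by Hagemann and Herrmann [HH]; see also [A00]. For a finite Mal'cev algebra $\mathbf A$, Aichinger, Kapl and Rossi [AKR, Corollary 2.3 and Theorems 3.7–3.10] proved the following. Here (CT$k$) is their condition on the factors of a homogeneous series of $\operatorname{Con}\mathbf A$.

- For $k\le3$, (SC1) and (CT$k$) imply that $\mathbf A$ is $k$-rich.
- For $k=2,3$, these conditions hold if and only if *every homomorphic image* of $\mathbf A$ is $k$-rich. The same is true for $k=1$ if $\mathbf A$ is *congruence regular*, meaning that each congruence is determined by any one of its classes.
- $\mathbf A$ is neutral if it is $5$-rich, or if every homomorphic image is $4$-rich.

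They also showed that (SC1) is necessary for $k$-richness when $k\ge2$ or $\mathbf A$ is regular [AKR, Theorem 7.4].

Strict $1$-affine completeness is equivalent to (SC1) and (AB2) for finite expanded groups [AI], and for finite regular Mal'cev algebras [R]. The general finite case is Problem 1 of [R].

### New results

Congruences act on $A^k$ componentwise. For $x,y\in A^k$ we write $x/\theta\subseteq A^k$ for the class of $x$, and $\operatorname{Cg}(x,y)=\bigvee_i\operatorname{Cg}(x_i,y_i)$.

For an abelian prime quotient $\beta/\alpha$, the $\alpha$-classes in $a/\beta$ form a vector space over a division ring $D(\beta/\alpha)$ that does not depend on $a\in A$ (Section 2). Let $n(\beta/\alpha)\ge1$ be the supremum of the dimensions of these spaces. For finite algebras, $|D(\beta/\alpha)|$ is the subtype of the quotient [AKR, Theorem 6.13]. Put
$$s(\mathbb F_2)=3,\qquad s(\mathbb F_3)=2,\qquad s(\mathbb F_5)=1,\qquad s(D)=0\ \text{ otherwise}.$$
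A *diamond* consists of congruences $\delta\prec\beta_i\prec\beta$ with $\beta_1,\beta_2,\beta_3$ distinct. Its quotients are always abelian.

**In Theorems A–C, $\mathbf A$ is a Mal'cev algebra whose congruences satisfy the descending chain condition.** This includes every finite Mal'cev algebra.

**Theorem A.** *Let $k\ge1$. Then $\mathbf A$ is $k$-rich if and only if the following four conditions hold.*

- **(a)** *$k\cdot n(\beta/\alpha)\le s(D(\beta/\alpha))$ for every abelian prime quotient $\beta/\alpha$.*
- **(b)** *$k\cdot n(\beta_1/\delta)=1$ for every diamond $\delta\prec\beta_i\prec\beta$.*
- **(c)** *If $\mu$ is meet irreducible, $\mu^+/\mu$ is abelian, $x\in A^k$ and $x/\mu^+\ne x/\mu$, then $x/(\mu:\mu^+)=x/\mu^+$.*
- **(d)** *Suppose $\alpha$ is join irreducible, $\alpha/\alpha^-$ is abelian, $x\in A^k$ and $x/\alpha=x/\alpha^-$. Then for every $(a,b)\in\alpha\setminus\alpha^-$ and every finite*
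$$S\subseteq\{y\in A^k:\alpha\le\operatorname{Cg}(x,y)\le(\alpha^-:\alpha)\},$$
*some polynomial takes the value $a$ at $x$ and the value $b$ throughout $S$.*

For finite $\mathbf A$, condition (d) asks for one polynomial per pair $(\alpha,x)$, since it suffices to take the largest $S$ and a single pair $(a,b)$. The condition disappears in all the cases treated in [AKR].

**Theorem B.** *Suppose that $k\ge2$, or that $\mathbf A$ is congruence regular, or that $\mathbf A$ satisfies (SC1). The following are equivalent.*

1. *$\mathbf A$ is $k$-rich.*
2. *Every homomorphic image of $\mathbf A$ is $k$-rich.*
3. *$\mathbf A$ satisfies (SC1), (a) and (b).*

*For $k\in\{2,3\}$, these hold exactly when $\mathbf A$ satisfies (SC1), $\operatorname{Con}\mathbf A$ is distributive, and for every abelian prime $\beta/\alpha$ each $\beta$-class contains at most $5-k$ classes of $\alpha$. For $k\ge4$, they hold exactly when $\mathbf A$ is neutral.*

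Thus the hypothesis on homomorphic images can be deleted from all three characterizations in [AKR]. In particular, $4$-richness alone implies strict affine completeness. The number $4$ is optimal, because $(\mathbb Z_2,+)$ is $3$-rich.

The next result gives a characterization as asked for in [R, Problem 1].

**Theorem C.** *$\mathbf A$ is strictly $1$-affine complete if and only if it is $1$-rich and satisfies (AB2). Equivalently, it satisfies (AB2) together with (c) and (d) for $k=1$.*

Unlike (a)–(c), condition (d) is still an interpolation condition. Part 3 of the last theorem shows that it cannot be replaced by a condition on congruences, class sizes, higher commutators and invariant relations of bounded arity. This remains so if richness is required of all homomorphic images.

**Theorem D.**

1. *There is a four-element Mal'cev algebra that fails (SC1), although all its homomorphic images, including itself, are strictly $1$-affine complete.*
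2. *There is an eight-element strictly $1$-affine complete Mal'cev algebra with a homomorphic image that is not $1$-rich.*
3. *For each $n\ge3$ there are algebras $\mathbf A,\mathbf A'$ on the same set of size $2^n+2$ with a common Mal'cev operation, the same invariant relations of arity less than $2^n$, and the same higher commutators of all arities, such that $\mathbf A$ is not $1$-rich but every homomorphic image of $\mathbf A'$ is strictly $1$-affine complete. Both algebras have all constants as operations.*

Our proofs do not use the characterizations in [AKR], [AI] or [R].

## 2. Preliminaries

In Sections 2–6, $\mathbf A$ is as in Theorem A. We add all constants as operations, which changes neither polynomials nor congruences. We use the following standard facts; see [FM], and [A06, Proposition 2.6] for (F3).

**(F1)** Every reflexive subalgebra of $\mathbf A^2$ is a congruence. Hence $\operatorname{Cg}(x,y)=\{(p(x),p(y)):p\in\operatorname{Pol}_k\mathbf A\}$. Congruences permute, and $\operatorname{Con}\mathbf A$ is modular.

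**(F2)** The commutator is symmetric, distributes over joins, and lies below the meet. We have $[\alpha,\beta]\le\theta$ exactly when, for all polynomials $t$ and tuples $a\,\alpha\,a'$ and $c\,\beta\,c'$,
$$t(a,c)\ \theta\ t(a,c')\quad\Longrightarrow\quad t(a',c)\ \theta\ t(a',c').$$

**(F3)** If $u\,\alpha\,v\,\beta\,w$ in $A^k$ and $p\in\operatorname{Pol}_k\mathbf A$, then $p(d(u,v,w))\equiv d(p(u),p(v),p(w))$ modulo $[\alpha,\beta]$.

Write $\beta/\alpha\nearrow\varepsilon/\zeta$ if $\beta\wedge\zeta=\alpha$ and $\beta\vee\zeta=\varepsilon$. In this situation $\beta/\alpha$ is abelian if and only if $\varepsilon/\zeta$ is. Call $\eta\le\theta$ *small in $\theta$* if $\kappa\vee\eta=\theta$ implies $\kappa=\theta$. We need three lattice observations.

**(L1)** If $\theta\not\le\delta$, there is a join irreducible $\alpha\le\theta$ with $\alpha^-=\alpha\wedge\delta$. Indeed, take $\alpha\le\theta$ minimal with $\alpha\not\le\delta$.

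**(L2)** If $\eta$ is small in $\theta$, $\varepsilon/\zeta$ is prime and $\theta\le\varepsilon$, then $\eta\le\zeta$. Otherwise $\theta\wedge\zeta\prec\theta$ by modularity, and $(\theta\wedge\zeta)\vee\eta=\theta$ contradicts smallness.

**(L3)** If $\alpha$ is join irreducible and $(a,b)\in\alpha\setminus\alpha^-$, then $\operatorname{Cg}(a,b)=\alpha$. Moreover, $\alpha/\alpha^-\nearrow\varepsilon/\zeta$ for every prime $\varepsilon/\zeta$ with $(a,b)\in\varepsilon\setminus\zeta$. This follows from (L2), since $\alpha^-$ is small in $\alpha$.

### The module of an abelian quotient

The following construction is a version of those in [F] and [FM, Chapter 9].

Let $\beta/\delta$ be abelian. For $x\in A^k$, let $M_x=M_x(\beta/\delta)$ be the set of $\delta$-classes in $x/\beta$. It is an abelian group with zero $x/\delta$, in which $d(u,v,w)=u-v+w$. We have $M_x=\prod_iM_{x_i}$.

By (F3), a polynomial $p$ with $p(x)=a$ induces an additive map $M_x\to M_a$. This map has the form
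$$v\mapsto\sum_i p_i(v_i),\tag{1}$$
where $p_i(z)=p(x_1,\dots,z,\dots,x_k)$. Conversely, for any unary polynomials $p_i$ with $p_i(x_i)=a$, the map (1) is induced by a polynomial sending $x$ to $a$, because the group operations of $M_a$ are polynomial.

Let $\Lambda$ be the free unital ring on the pairs $(p,a)\in\operatorname{Pol}_1\mathbf A\times A$. Make
$$M(\beta/\delta)=\bigoplus_{a\in A}M_a(\beta/\delta)$$
a $\Lambda$-module by letting $(p,a)$ act as $p:M_a\to M_{p(a)}$ and as zero on the other summands.

The element $(\mathrm{id},a)$ acts as the projection onto $M_a$. So submodules and homomorphisms respect the direct decomposition. By (1), homomorphisms also commute with the maps induced by polynomials of any arity. For $V=M(\beta/\delta)$ we write $V_x$ for $M_x(\beta/\delta)$.

**Lemma 1.** *Let $\beta/\delta$ be abelian.*

1. *The map $\theta\mapsto M(\theta/\delta)$ is an isomorphism from the interval between $\delta$ and $\beta$ onto the submodule lattice of $M(\beta/\delta)$.*
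2. *If $\varepsilon/\zeta$ is abelian, $\beta\le\varepsilon$ and $\delta\le\zeta$, then $y/\delta\mapsto y/\zeta$ defines a homomorphism $M(\beta/\delta)\to M(\varepsilon/\zeta)$. It is injective if $\beta\wedge\zeta=\delta$, and surjective if $\beta\vee\zeta=\varepsilon$.*
3. *If $\beta/\delta$ is prime, then $V=M(\beta/\delta)$ is simple, so $D(\beta/\delta):=\operatorname{End}_\Lambda V$ is a division ring $D$. Polynomials with $p(x)=a$ induce $D$-linear maps $V_x\to V_a$. Every $D$-linear map $V_x\to V_a$ agrees with one of these on any given finite set.*

*Proof.* (1) The map is an order embedding. Given a submodule $N$, let $\theta=\{(a,b)\in\beta:b/\delta\in N_a\}$. This relation contains $\delta$, and formula (1) shows that it is a subalgebra of $\mathbf A^2$. It is therefore a congruence, and $M(\theta/\delta)=N$.

(2) Surjectivity follows from $\varepsilon=\beta\circ\zeta$. The other claims are immediate.

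(3) Simplicity follows from part 1, and linearity from formula (1). Write a given linear map as a sum of maps $L_i:V_{x_i}\to V_a$. By the Jacobson density theorem, $L_i$ agrees on a given finite set with an element of $\Lambda$. The component $V_{x_i}\to V_a$ of that element is an integer combination of maps induced by unary polynomials sending $x_i$ to $a$. It is therefore induced by one such polynomial $p_i$. Now use formula (1). ∎

Note that $\sup_{x\in A^k}\dim_D V_x=k\cdot n(\beta/\delta)$.

**Lemma 2.** *In a diamond, $\beta/\delta$ is abelian and $M(\beta/\delta)\cong M(\beta_1/\delta)^2$. Conversely, if $V$ is simple and $V^2$ embeds in the module of an abelian quotient, there is a diamond with $M(\beta_1/\delta)\cong V$. The lattice $\operatorname{Con}\mathbf A$ is distributive exactly when it has no diamond.*

*Proof.* Suppose distinct $\beta_1,\beta_2,\beta_3$ have pairwise meet $\delta$ and pairwise join $\beta$. Then
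$$[\beta,\beta]=[\beta_1\vee\beta_2,\beta_1\vee\beta_3]\le\beta_1\vee(\beta_2\wedge\beta_3)=\beta_1.$$
By symmetry, $[\beta,\beta]\le\delta$. The submodules $N_i=M(\beta_i/\delta)$ are pairwise complementary. Hence $N_1\cong N_2$ and $M(\beta/\delta)\cong N_1^2$.

For the converse, apply Lemma 1(1) to $V\oplus0$, $0\oplus V$ and the diagonal.

A nondistributive modular lattice contains a triple $\beta_1,\beta_2,\beta_3$ as in the first paragraph. By the chain condition, $N_1$ has a simple submodule $V$. Then $V^2$ embeds in $M(\beta/\delta)$, so there is a diamond. A distributive lattice has none. ∎

### Separated sets

Call a finite subset $Y$ of a $D$-vector space *separated* if $0\notin Y-Y+Y$ and, when $\operatorname{char}D\ne2$, also $0\notin Y+Y$. Separated sets do not contain $0$. Linearly independent sets, including the empty set, are separated.

The next lemma extracts the computation behind Kapl's theorem on modules [AKR, Lemma 4.3 and Theorem 5.1].

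**Lemma 3.** *A $D$-vector space has a separated subset whose affine hull contains $0$ if and only if its dimension exceeds $s(D)$.*

*Proof.* Suppose the dimension is at most $s(D)$ and $0\in\operatorname{aff}Y$. A shortest expression $0=\sum\lambda_iy_i$ with $y_i\in Y$ and $\sum\lambda_i=1$ has at most $s(D)+1$ terms, all with nonzero coefficients. Up to order, its coefficient list is $(1)$ or one of the following:

- $(1,1,1)$ over $\mathbb F_2$;
- $(-1,-1)$ or $(1,-1,1)$ over $\mathbb F_3$;
- $(2,-1)$ or $(3,3)$ over $\mathbb F_5$.

In each case $Y$ is not separated.

For the converse, take independent vectors $e_i$. Over $\mathbb F_2,\mathbb F_3,\mathbb F_5$, put $r=s(D)+1$ and
$$Y=\{e_1,\dots,e_r,-(e_1+\dots+e_r)\}.$$
The linear relations on $Y$ are the multiples of $\sum_{y\in Y}y=0$. The size of $Y$ is $5,4,3$ respectively, which is nonzero in $D$. Hence $0\in\operatorname{aff}Y$. A nontrivial relation involves all elements of $Y$ with equal coefficients, so $Y$ is separated.

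Over any other $D$, take $Y=\{e_1,\lambda e_1\}$. Choose $\lambda\notin\{0,1\}$ in characteristic $2$, and $\lambda\notin\{0,1,-1,2,1/2\}$ otherwise. This set is separated, and its affine hull is $De_1$. ∎

## 3. Spikes

Let $S\subseteq A^k$ be finite and let $x\in A^k\setminus S$. The *spike* $(S,x;a,b)$ is the function on $S\cup\{x\}$ with value $a$ at $x$ and value $b$ on $S$. Reducing interpolation to such functions is a standard method; compare [A00, AI]. Define
$$\pi(S,x)=\{(a,b):(S,x;a,b)\text{ is interpolable}\},$$
$$\varphi(S,x)=\{(a,b):(S,x;a,b)\text{ is type-preserving}\}.$$

By (F3), each $\rho(\alpha,\beta)$ is a subalgebra of $\mathbf A^4$. So the type-preserving functions on a set $T$ form a subalgebra of $\mathbf A^T$ containing the interpolable ones. By (F1), $\pi(S,x)\le\varphi(S,x)$ are congruences, and $\pi(\{y\},x)=\operatorname{Cg}(x,y)$.

**Lemma 4.**

1. *Suppose $f:S\cup\{x\}\to A$ agrees on $S$ with a polynomial $p$. The spike $g=(S,x;f(x),p(x))$ is interpolable if and only if $f$ is. If $f$ preserves types, or congruences, then so does $g$.*
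2. *$[\pi(S,x),\pi(S',x)]\le\pi(S\cup S',x)$.*

*Proof.* (1) On $S\cup\{x\}$ we have $g=d(f,p,p(x))$ and $f=d(g,p(x),p)$.

(2) Put $\theta=\pi(S\cup S',x)$. Let $t$ be a polynomial, and take tuples $a\ \pi(S,x)\ a'$ and $c\ \pi(S',x)\ c'$ with $t(a,c)\ \theta\ t(a,c')$. Choose tuples of polynomials $u,v$ such that $u=a$ on $S$, $u(x)=a'$, $v=c$ on $S'$, and $v(x)=c'$. The polynomial
$$h=d\bigl(t(u,v),t(a,v),t(a,c)\bigr)$$
agrees with $t(u,c)$ on $S\cup S'$. By part 1, $h(x)\ \theta\ t(a',c)$. Also
$$h(x)=d\bigl(t(a',c'),t(a,c'),t(a,c)\bigr)\ \theta\ t(a',c').$$
This verifies the implication in (F2). ∎

For an abelian prime quotient $\varepsilon/\zeta$, put
$$S[\varepsilon/\zeta]=\{y/\zeta:y\in S\cap x/\varepsilon\}\subseteq M_x(\varepsilon/\zeta).$$

**Lemma 5.** *The spike $(S,x;a,b)$ is type-preserving if and only if*

- *$(a,b)\in\operatorname{Cg}(x,y)$ for all $y\in S$, and*
- *$S[\varepsilon/\zeta]$ is separated for every abelian prime $\varepsilon/\zeta$ with $(a,b)\in\varepsilon\setminus\zeta$.*

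*Proof.* The first condition says that the spike preserves congruences. Assume it holds. Let $t_1,\dots,t_4\in S\cup\{x\}$ be related componentwise by $\rho(\zeta,\varepsilon)$.

If all or none of the $t_i$ equal $x$, their image is constant and lies in $\rho(\zeta,\varepsilon)$. Otherwise all $t_i$ lie in $x/\varepsilon$, and $(a,b)\in\varepsilon$. If $(a,b)\in\zeta$, the image again lies in $\rho(\zeta,\varepsilon)$.

It remains to consider $(a,b)\in\varepsilon\setminus\zeta$ and quadruples in $x/\varepsilon$. Then $w=b/\zeta$ is a nonzero element of $M_a(\varepsilon/\zeta)$. A quadruple is related exactly when $\sum(-1)^i(t_i/\zeta)=0$ in $M_x(\varepsilon/\zeta)$. Its image is related exactly when $cw=0$, where $c=\sum_{t_i\ne x}(-1)^i$.

We have $c=\pm1$ if one or three entries lie in $S$. We have $c=\pm2$ if exactly two entries lie in $S$ and they have the same sign. Otherwise $c=0$. So a violating quadruple exists exactly when $S[\varepsilon/\zeta]$ is not separated. ∎

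**Lemma 6.** *Let $\alpha$ be join irreducible. If $x/\alpha=x/\alpha^-$ and $\alpha\le\operatorname{Cg}(x,y)$ for all $y\in S$, then $\alpha\le\varphi(S,x)$.*

*Proof.* Take $(a,b)\in\alpha\setminus\alpha^-$ and an abelian prime $\varepsilon/\zeta$ with $(a,b)\in\varepsilon\setminus\zeta$. By (L3), $\alpha^-\le\zeta$ and $\varepsilon=\alpha\circ\zeta$. Hence $x/\varepsilon=x/\zeta$. This class does not meet $S$, since $\alpha\not\le\zeta$. So $S[\varepsilon/\zeta]$ is empty, and Lemma 5 applies. ∎

## 4. Necessity in Theorem A

Assume that $\mathbf A$ is $k$-rich. Condition (d) follows from Lemma 6. We show that a failure of (a), (b) or (c) produces a type-preserving spike that is not interpolable.

**Condition (a).** Suppose (a) fails for $\beta/\delta$. By (L1), there is a join irreducible $\alpha$ with $\alpha/\alpha^-\nearrow\beta/\delta$. Put $V=M(\alpha/\alpha^-)\cong M(\beta/\delta)$. Choose $x\in A^k$ with $\dim V_x>s(D)$.

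By Lemma 3, there is a separated $Y\subseteq V_x$ with $0\in\operatorname{aff}Y$. Let $S\subseteq x/\alpha$ be a set of representatives for $Y$, and take $(a,b)\in\alpha\setminus\alpha^-$.

Since $0\notin Y$, we have $\operatorname{Cg}(x,y)=\alpha$ for all $y\in S$. By (L3) and Lemma 1(2), every set $S[\varepsilon/\zeta]$ occurring in Lemma 5 is an isomorphic image of $Y$. So $(S,x;a,b)$ is type-preserving.

An interpolating polynomial would induce a linear map $V_x\to V_a$ with the constant nonzero value $b/\alpha^-$ on $Y$. This is impossible, because $0\in\operatorname{aff}Y$.

**Condition (b).** Suppose (b) fails for a diamond $\delta\prec\beta_i\prec\beta$. Put $V=M(\beta_1/\delta)$. Choose $x\in A^k$ and independent $e_1,e_2\in V_x$.

Take $\theta$ minimal with $\theta\vee\delta=\beta$, and put $\eta=\theta\wedge\delta$. By minimality, $\eta$ is small in $\theta$. Lemmas 1(2) and 2 let us identify $M(\theta/\eta)$ with $V\oplus V$. Choose $y,z\in x/\theta$ with
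$$y/\eta=(e_1,e_2),\qquad z/\eta=(e_1+e_2,e_2).$$

By Lemma 1(3), for any $c\in A$, the polynomials sending $x$ to $c$ send $y/\eta$ to all elements of $V_c\oplus V_c$. Hence $\operatorname{Cg}(x,y)\vee\eta=\theta$, and smallness gives $\operatorname{Cg}(x,y)=\theta$. Likewise $\operatorname{Cg}(x,z)=\theta$.

Let $S=\{y,z\}$. Choose $(a,b)\in\theta$ such that $b/\eta=(0,w)\in V_a\oplus V_a$ with $w\ne0$. Consider an abelian prime $\varepsilon/\zeta$ with $(a,b)\in\varepsilon\setminus\zeta$.

If $\theta\not\le\varepsilon$, then $S[\varepsilon/\zeta]$ is empty. Otherwise $\theta\vee\zeta=\varepsilon$, and $\eta\le\zeta$ by (L2). Lemma 1(2) then gives a surjection from $V\oplus V$ onto the simple module $M(\varepsilon/\zeta)$. After identifying that module with $V$, the surjection has the form $(v,v')\mapsto\lambda v+\kappa v'$, with $\lambda,\kappa\in D$ not both zero. Thus
$$S[\varepsilon/\zeta]=\{\lambda e_1+\kappa e_2,\ \lambda e_1+(\lambda+\kappa)e_2\}.$$
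This set consists of two independent vectors if $\lambda\ne0$, and of one nonzero vector if $\lambda=0$. By Lemma 5, $(S,x;a,b)$ is type-preserving.

An interpolating polynomial would induce a linear map $L:V_x\to V_a$ with $Le_1=0$, $Le_2=w$ and $L(e_1+e_2)=0$. This contradicts $w\ne0$.

**Condition (c).** We use the four-point configuration of [AKR, Proposition 7.3]. Suppose (c) fails for $\mu$ and $x$, and put $\gamma=(\mu:\mu^+)$. Choose $y\in x/\gamma\setminus x/\mu^+$ with $\theta=\operatorname{Cg}(x,y)$ minimal.

The congruence $\eta=\theta\wedge\mu^+$ is small in $\theta$. Indeed, if $\kappa\vee\eta=\theta$, then $x\,\kappa\,y'\,\eta\,y$ for some $y'$. We have $y'\in x/\gamma\setminus x/\mu^+$, so minimality gives $\theta=\operatorname{Cg}(x,y')\le\kappa$.

Since $\theta\not\le\mu$, we have $\mu^+\le\mu\vee\theta$. Modularity gives $\mu\vee\eta=\mu^+$. By (L1), there is a join irreducible $\alpha\le\eta$ with $\alpha/\alpha^-\nearrow\mu^+/\mu$. Then
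$$[\alpha,\theta]\le\alpha\wedge[\mu^+,\gamma]\le\alpha^-.$$

As $x/\mu^+\ne x/\mu$, Lemma 1(2) provides $u\in x/\alpha\setminus x/\alpha^-$. Thus $\operatorname{Cg}(x,u)=\alpha$. Put $z=d(u,x,y)$. Since $z\,\alpha\,y$, we have $z\in x/\theta\setminus x/\mu^+$. Minimality gives $\operatorname{Cg}(x,z)=\theta$.

Let $S=\{u,y,z\}$ and $(a,b)\in\alpha\setminus\alpha^-$. If $\varepsilon/\zeta$ is abelian prime and $(a,b)\in\varepsilon\setminus\zeta$, then $\eta\not\le\zeta$. By (L2), $\theta\not\le\varepsilon$. So $S[\varepsilon/\zeta]$ consists of the single nonzero vector $u/\zeta$, and $(S,x;a,b)$ is type-preserving.

If $p$ interpolated this spike, (F3) would give $b=p(z)\equiv d(b,a,b)$ modulo $\alpha^-$. This says that $w=2w$ for the nonzero element $w=b/\alpha^-$ of $M_a(\alpha/\alpha^-)$, a contradiction. ∎

## 5. Sufficiency in Theorem A

Assume (a)–(d). Suppose that some type-preserving function is not interpolable, and choose its domain $T\subseteq A^k$ of least size. By (F1), $|T|\ge3$. Steps 2 and 3 below adapt the analysis of critical relations by Kearnes and Szendrei [KS].

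### Step 1. A minimal spike

For $t\in T$ put $\pi_t=\pi(T\setminus\{t\},t)$ and $\varphi_t=\varphi(T\setminus\{t\},t)$. If $s\in T\setminus\{t\}$, the minimality of $T$ gives $\varphi_t\le\pi(T\setminus\{s,t\},t)$. Also $\varphi_t\le\operatorname{Cg}(t,s)=\pi(\{s\},t)$. By Lemma 4(2),
$$[\varphi_t,\varphi_t]\le[\varphi_t,\operatorname{Cg}(t,s)]\le\pi_t.\tag{2}$$

Fix $x\in T$ and let $S=T\setminus\{x\}$. By minimality and Lemma 4(1), $\varphi_x\not\le\pi_x$. Use (L1) to choose a join irreducible $\alpha\le\varphi_x$ with $\alpha^-=\alpha\wedge\pi_x$. By (2), $\alpha/\alpha^-$ is abelian and
$$\alpha\le\operatorname{Cg}(x,y)\le(\alpha^-:\alpha)\qquad(y\in S).$$

Take $(a,b)\in\alpha\setminus\alpha^-$. The spike $f=(S,x;a,b)$ is type-preserving and not interpolable. Put $V=M(\alpha/\alpha^-)$. Condition (d) now forces
$$V_x\ne0.\tag{3}$$

### Step 2. A maximal relation omitting $f$

By Zorn's lemma, there is a subalgebra $R\le\mathbf A^T$ maximal among those that contain all interpolable functions and omit $f$. Define
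$$\mu_t=\{(r(t),r'(t)):r,r'\in R\text{ agree outside }t\}.$$
By (F1) this is a congruence, and it contains $\pi_t$.

For a congruence $\theta$, let $R[t,\theta]$ consist of the functions obtained from members of $R$ by changing the value at $t$ within its $\theta$-class. It is a subalgebra containing $R$. We have
$$R[t,\theta]=R\iff\theta\le\mu_t.\tag{4}$$
For the forward implication, change a constant function at $t$. For the reverse, let $r,r',r''\in R$, where $r',r''$ agree outside $t$ and $r'(t)=r(t)$. Then $d(r,r',r'')\in R$ is $r$ with its value at $t$ replaced by $r''(t)$.

For each $t$, choose a polynomial $p_t$ that agrees with $f$ on $T\setminus\{t\}$, taking $p_x$ to be the constant $b$. Put $\theta_t=\operatorname{Cg}(f(t),p_t(t))$. Then $\theta_t\le\varphi_t$ by Lemma 4(1), and $\theta_t\not\le\mu_t$ by (4).

If $\theta>\mu_t$, then (4) and the maximality of $R$ give $f\in R[t,\theta]$. So some $r\in R$ agrees with $f$ outside $t$ and satisfies $f(t)\ \theta\ r(t)\ \mu_t\ p_t(t)$. Hence $\theta_t\le\theta$. This shows that $\mu_t$ is meet irreducible, with
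$$\mu_t^+=\mu_t\vee\theta_t.$$
By (2) and (F2), $\mu_t^+/\mu_t$ is abelian, and
$$T\text{ lies in one class of }(\mu_t:\mu_t^+).\tag{5}$$

Let $R^+$ be the subalgebra generated by $R\cup\{f\}$. Then
$$R^+=R[t,\mu_t^+]\qquad\text{for every }t\in T.\tag{6}$$
Indeed, the right side contains $R$ and $f$. Conversely, the congruence defined from $R^+$ in the same way as $\mu_t$ contains both $\mu_t$ and $\theta_t$. So (4), applied to $R^+$, gives the other inclusion.

### Step 3. All coordinates carry the same module

Let $s,t\in T$ be distinct. Let $E$ be the set of triples $(c,u,v)\in A^3$ such that $c\,\mu_s^+\,u$, $c\,\mu_t^+\,v$, and $R$ contains the function with value $u$ at $s$, value $v$ at $t$, and value $c$ elsewhere. Then $E$ is a subalgebra of $\mathbf A^3$ containing the constant triples.

Suppose $c\,\mu_s^+\,u$. The function with value $u$ at $s$ and value $c$ elsewhere lies in $R[s,\mu_s^+]$, which equals $R[t,\mu_t^+]$ by (6). So $(c,u,v)\in E$ for some $v$. Symmetrically, every $v\in c/\mu_t^+$ occurs in such a triple. For $(c,u,v),(c,u',v')\in E$, (4) and the definitions of $\mu_s,\mu_t$ give
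$$u\,\mu_s\,u'\iff v\,\mu_t\,v'.$$

Thus $E$ defines bijections $M_c(\mu_s^+/\mu_s)\to M_c(\mu_t^+/\mu_t)$ for all $c\in A$. Since $E$ is closed under polynomials, these bijections are additive and commute with unary polynomials. Together they form a $\Lambda$-isomorphism.

Finally $\theta_x=\alpha$, so $\alpha/\alpha^-\nearrow\mu_x^+/\mu_x$ by (L3). Therefore
$$M(\mu_t^+/\mu_t)\cong V\qquad(t\in T).\tag{7}$$

### Step 4. Reduction to one prime quotient

By (3) and (7), $x/\mu_t^+\ne x/\mu_t$ for all $t$. Condition (c) and (5) give $T\subseteq x/\mu_t^+$. Put
$$\delta=\bigwedge_{t\in T}\mu_t,\qquad\beta=\bigwedge_{t\in T}\mu_t^+,\qquad\varepsilon=\delta\vee\alpha.$$
Then $\beta/\delta$ is abelian and $T\subseteq x/\beta$. Since $\alpha\le\operatorname{Cg}(x,y)$ for $y\in S$ and $\alpha\not\le\mu_x$, we have $\delta<\varepsilon\le\beta$. By Lemma 1(2) and (7), $M(\beta/\delta)$ embeds in $V^T$. It is therefore isomorphic to $V^m$ for some $m\ge1$.

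We claim that $\delta\prec\varepsilon$ and $T\subseteq x/\varepsilon$. This is clear if $m=1$.

If $m\ge2$, Lemma 2 and (b) give $k=1$ and $\dim V_x=1$. By (a), $D$ is a finite prime field. So $V_x$ is a cyclic group, generated by some $e$. Every element of $M_x(\beta/\delta)\cong V_x^m$ has the form $(c_1e,\dots,c_me)$ with integers $c_i$. It lies in the submodule
$$\{(c_1v,\dots,c_mv):v\in V\},$$
which is simple or zero. By Lemma 1(1), for $y\in S$ the congruence $\delta\vee\operatorname{Cg}(x,y)$ equals or covers $\delta$. As it contains $\varepsilon>\delta$, it equals $\varepsilon$. This proves the claim.

### Step 5. The contradiction

We have $(a,b)\in\varepsilon\setminus\delta$. By Lemma 5, the set $Y=S[\varepsilon/\delta]=\{y/\delta:y\in S\}$ is separated. Condition (a) and Lemma 3 give $0\notin\operatorname{aff}Y$. So some linear functional on $M_x(\varepsilon/\delta)$ is identically $1$ on $Y$. Hence some linear map $M_x(\varepsilon/\delta)\to M_a(\varepsilon/\delta)$ is identically $b/\delta$ on $Y$.

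By Lemma 1(3), there is a polynomial $p$ with $p(x)=a$ and $p(y)\,\delta\,b$ for all $y\in S$. Then $p|_T\in R$, and $p(t)\,\mu_t\,f(t)$ for every $t\in T$. Applying (4) one coordinate at a time gives $f\in R$. This contradiction proves Theorem A. ∎

## 6. Proofs of Theorems B and C

**Proof of Theorem B.** We first show that (SC1) implies (c) and (d). Condition (c) is immediate.

Let $\alpha,x$ be as in (d). Since $\alpha$ is principal, there is a congruence $\mu\ge\alpha^-$ maximal with $\alpha\not\le\mu$. It is meet irreducible, and $\alpha/\alpha^-\nearrow\mu^+/\mu$. By (F2) and (SC1),
$$(\alpha^-:\alpha)\le(\mu:\mu^+)\le\mu^+.$$
Lemma 1(2) gives $x/\mu^+=x/\mu$. So $\operatorname{Cg}(x,y)\le(\alpha^-:\alpha)$ implies $\operatorname{Cg}(x,y)\le\mu$, and hence $\alpha\not\le\operatorname{Cg}(x,y)$. The set $S$ in (d) is therefore empty, and (d) holds.

Next, (c) implies (SC1) if $k\ge2$ or $\mathbf A$ is regular. Let $\mu$ be meet irreducible. If $\mu^+/\mu$ is nonabelian, then $(\mu:\mu^+)=\mu$. Otherwise, given $a\in A$, choose $x\in A^k$ with $x_1=a$ and $x/\mu^+\ne x/\mu$. For $k\ge2$ this is achieved by the choice of $x_2$, and under regularity it is automatic. Then (c) gives $a/(\mu:\mu^+)=a/\mu^+$.

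Theorem A now shows that statements 1 and 3 are equivalent. Conditions (SC1), (a) and (b) pass to every quotient $\mathbf A/\theta$, since there they are the same conditions restricted to congruences above $\theta$. So statement 3 implies statement 2, which trivially implies statement 1.

For $k\ge2$, condition (b) says that there is no diamond. By Lemma 2, this is distributivity. For $k=2$, condition (a) says that $n=1$ and $|D|\le3$ for every abelian prime quotient. For $k=3$, it says that $n=1$ and $|D|=2$. These are the stated bounds on class sizes.

For $k\ge4$, condition (a) says that there is no abelian prime quotient, and this implies (SC1) and (b). It is equivalent to neutrality: if $[\theta,\theta]<\theta$, the chain condition gives a cover of $[\theta,\theta]$ below $\theta$, and the resulting prime quotient is abelian. ∎

**Proof of Theorem C.** A strictly $1$-affine complete algebra is $1$-rich. Suppose it fails (AB2). By (L1) and Lemma 1(2), there are a join irreducible $\alpha$ with $\alpha/\alpha^-$ abelian and a point $x\in A$ with $|M_x(\alpha/\alpha^-)|\ge3$.

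This space has a finite set $Y$ of nonzero vectors with $0\in\operatorname{aff}Y$. If $D\ne\mathbb F_2$, take $\{e,\lambda e\}$ with $e\ne0$ and $\lambda\ne0,1$. If $D=\mathbb F_2$, take $\{e_1,e_2,e_1+e_2\}$ with $e_1,e_2$ independent. The spike built from $Y$ as in the necessity proof of (a) preserves congruences and is not interpolable. This contradiction proves (AB2).

Conversely, suppose $\mathbf A$ is $1$-rich and satisfies (AB2). For a unary congruence-preserving spike, each set $S[\varepsilon/\zeta]$ in Lemma 5 consists of nonzero elements of a group of order at most $2$. It is therefore separated. So every such spike is type-preserving, and hence interpolable. Lemma 4(1) and induction on the size of the domain give strict $1$-affine completeness.

Finally, (AB2) implies (a) and (b) for $k=1$. The last assertion follows from Theorem A. ∎

## 7. Proof of Theorem D

Let $X,W$ be finite $\mathbb F_2$-vector spaces, possibly zero, and let $A$ be their disjoint union. Call $X$ and $W$ the *blocks*, and call a product of blocks a *box*. A *sum map* $X^r\to X$ is a constant plus a sum of some of the variables.

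A family $\mathcal G=(\mathcal G_r)_{r\ge0}$ is *admissible* if each $\mathcal G_r$ is a vector space of maps $X^r\to W$ containing the constants, and the family is closed under substituting sum maps for the variables.

Let $\mathbf A(\mathcal G)$ have as its operations all maps $A^m\to A$ whose restriction to each box has one of the forms
$$c+\sum_{i\in I}x_i\quad(c\in X),\qquad\qquad G(x_1,\dots,x_r)+\sum_{j\in J}w_j\quad(G\in\mathcal G_r).$$
Here the $x_i$ are the variables ranging over $X$, and the $w_j$ are those ranging over $W$. The choices on different boxes are independent.

These operations include the projections and constants and are closed under composition. So they are exactly the polynomials. One of them is a Mal'cev operation: take the sum of the three arguments if they lie in one block, and otherwise take the argument that is alone in its block.

A unary polynomial is, independently on each block, a constant, a translation, or (on $X$) a member of $\mathcal G_1$. For $0\ne w\in W$ put
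$$Z_w=\{u\in X:G(u)+G(0)=w\text{ for some }G\in\mathcal G_1\}.$$

**Lemma 7.** *For $\mathbf A(\mathcal G)$, both strict $1$-affine completeness and $1$-richness are equivalent to the following condition.*

$(*)$ *For every nonzero $w\in W$, some $G\in\mathcal G_1$ satisfies $G(0)=0$ and $G(u)=w$ for all $u\in Z_w$.*

*Proof.* Strict $1$-affine completeness implies $1$-richness.

Suppose the algebra is $1$-rich. By (F1), the nontrivial classes of $\alpha=\operatorname{Cg}(0_W,w)$ are the sets $\{c,c+w\}\subseteq W$. So $\alpha$ is an atom and is trivial on $X$. Also $\alpha\le\operatorname{Cg}(0_X,u)$ for $u\in Z_w$. By Lemma 6, the spike $(Z_w,0_X;0_W,w)$ is type-preserving. Interpolating it gives $(*)$.

Now assume $(*)$. By Lemma 4(1), it suffices to interpolate every unary congruence-preserving spike $(S,x;a,b)$ with $a\ne b$. On the block not containing $x$ we use the constant $b$. So we may assume that $S$ is a nonempty subset of the block of $x$. For each $y\in S$, some polynomial sends $(x,y)$ to $(a,b)$.

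If $a$ lies in the block of $x$, this polynomial is a translation there. Then $S=\{x+a+b\}$, and we are done. Otherwise $x\in X$, $a,b\in W$, and $x+y\in Z_{a+b}$ for all $y\in S$. Take $G$ from $(*)$ for $w=a+b$, and use $z\mapsto a+G(x+z)$ on $X$. ∎

**Lemma 8.** *Suppose $X\ne0$, $W=\mathbb F_2$, and $\mathcal G_1$ consists of all maps $X\to W$. Then $\mathbf A(\mathcal G)$ fails (SC1), and all its homomorphic images are strictly $1$-affine complete.*

*Proof.* Condition $(*)$ holds, so the algebra itself is strictly $1$-affine complete.

Any two distinct elements can be mapped onto $W$ by a unary polynomial. So there is a least nonzero congruence $\omega$, whose only nontrivial class is $W$. A congruence relating elements of different blocks is total, because all blockwise constant maps are polynomials. Every other nonzero congruence has as its classes $W$ and the cosets of a subspace $U\le X$. The corresponding quotient is our construction on $X/U$ and the zero space, where $(*)$ is vacuous.

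Let $\beta$ be the congruence with classes $X$ and $W$. On a box, the effect of changing variables in $W$ does not depend on the values of the other variables. By (F2), $[\beta,\omega]=0$. Since $\beta>\omega$, (SC1) fails. ∎

**Part 1.** Take $X=W=\mathbb F_2$, let $\mathcal G_r$ consist of all maps $X^r\to W$, and apply Lemma 8.

**Part 2.** Take $X=W=\mathbb F_2^2$. Let $\mathcal G_r$ consist of the maps $c+\sum_iL_ix_i$ with diagonal matrices $L_i$. Then
$$Z_w=\{u:u_i=1\text{ whenever }w_i=1\},$$
and $G=\operatorname{diag}(w_1,w_2)$ witnesses $(*)$. So this eight-element algebra is strictly $1$-affine complete.

Keep $X$ fixed and map $W$ onto $\mathbb F_2$ by $w\mapsto w_1+w_2$. The kernel is a congruence. The quotient is our construction for the family of all affine maps $X^r\to\mathbb F_2$. There $Z_1=X\setminus\{0\}$, and the indicator function of this set is not affine. By Lemma 7, the quotient is not $1$-rich.

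**Part 3.** Take $X=\mathbb F_2^n$ and $W=\mathbb F_2$, and define two admissible families.

- $\mathcal G_r$ is spanned by the maps that factor through $(X/\langle u\rangle)^r$ for some $u\ne0$.
- $\mathcal G'_r$ is spanned by $\mathcal G_r$ and all maps $F\circ\ell$, where $F:X\to\mathbb F_2$ is arbitrary and $\ell:X^r\to X$ is a sum map.

Put $\mathbf A=\mathbf A(\mathcal G)$ and $\mathbf A'=\mathbf A(\mathcal G')$. Every operation of $\mathbf A$ is an operation of $\mathbf A'$.

By Lemma 8, every homomorphic image of $\mathbf A'$ is strictly $1$-affine complete. The space $\mathcal G_1$ is spanned by the indicators of two-element sets, so it consists of the functions whose support has even size. For $\mathbf A$ we therefore have $Z_1=X\setminus\{0\}$, which has odd size. So $(*)$ fails, and $\mathbf A$ is not $1$-rich.

*Invariant relations.* On fewer than $2^n$ inputs, a sum map $\ell$ omits some value in $X$. Changing $F$ at that value if necessary puts $F$ in $\mathcal G_1$ without affecting $F\circ\ell$ on those inputs. So every operation of $\mathbf A'$ agrees with an operation of $\mathbf A$ on any given set of fewer than $2^n$ tuples. Hence the two algebras have the same invariant relations of arity less than $2^n$. In particular, they have the same congruences.

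*Higher commutators.* By [AM, Lemma 6.9], the higher commutator $[\theta_1,\dots,\theta_m]$ of a Mal'cev algebra is generated by the pairs $(g(a),g(b))$, where $a_i\,\theta_i\,b_i$ for all $i$ and $g$ is an $m$-ary polynomial that is constant on $\prod_i\{a_i,b_i\}\setminus\{b\}$. It therefore suffices to show that every operation of $\mathbf A'$ agrees with an operation of $\mathbf A$ on any given product $\prod_i\{a_i,b_i\}$.

We can treat each box separately. So consider a map $F\circ\ell$ on a product of subsets of $X$ of size at most two. Parametrize each two-element factor by $x_i=a_i+\xi_i(a_i+b_i)$ with $\xi_i\in\mathbb F_2$. Every function $F$ on $\mathbb F_2^n$ has degree at most $n$. Hence $F\circ\ell$ is a sum of monomials $\prod_{i\in I}\xi_i$ with $|I|\le n$.

For each such $I$, choose $u\ne0$ different from all $a_i+b_i$ with $i\in I$. This is possible because $2^n-1>n$. Then $a_i$ and $b_i$ are distinct modulo $\langle u\rangle$ for $i\in I$. So the monomial is the restriction of a map that factors through $(X/\langle u\rangle)^r$. Thus $F\circ\ell$ agrees with a member of $\mathcal G_r$ on the product, as required. ∎
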